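\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\pw}{\operatorname{pw}}

\begin{document}

\title{Duality can double the pathwidth of a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much the pathwidth of a plane graph can grow on passing to its dual. For $3$-connected plane graphs, the largest known ratio has been $3/2$ since the work of Fomin and Thilikos. We construct Hamiltonian triangulations of pathwidth at most $k$ whose duals have pathwidth at least $2k-4$. This matches an upper bound of Amini, Huc and P\'erennes, and shows that the optimal coefficient for Hamiltonian polyhedra is exactly $2$. We also prove the sharp inequality $\pw(G^*)\le 2\pw(G)-1$ for all $2$-connected series-parallel graphs, which answers a question of Coudert, Huc and Sereni for this class.
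\end{abstract}
\maketitle

\section{Introduction}

A \emph{path decomposition} of a graph $G$ is a sequence $W_1,\dots,W_n$ of sets of vertices, called \emph{bags}, such that the ends of each edge lie together in some bag, and the bags containing any given vertex form a nonempty interval. Its \emph{width} is the largest size of a bag, minus one. The \emph{pathwidth} $\pw(G)$ is the smallest width of a path decomposition of $G$. We write $G^*$ for the dual of a plane graph $G$, and we call a simple $3$-connected plane graph a \emph{polyhedron}. Our subject is the following constant.

\begin{Def}
The \emph{duality coefficient} of a class $\mathcal C$ of plane graphs is the infimum of the numbers $\alpha\ge 0$ for which there is a constant $c$ such that
\[
\pw(G^*)\le \alpha\,\pw(G)+c\qquad\text{for all } G\in\mathcal C .
\]
\end{Def}

Fomin and Thilikos~\cite{FT} showed that the duality coefficient of polyhedra is at least $3/2$, and it has remained open whether any larger ratio occurs. Amini, Huc and P\'erennes~\cite{AHP} proved that there is a constant $c$ such that
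\begin{equation}\label{eq:AHP}
\pw(G^*)\le 2\pw(G)+c\qquad\text{for every Hamiltonian polyhedron } G .
\end{equation}
Our main result is that the factor $2$ in this inequality is necessary.

\begin{Thm}\label{thm:lower}
For every $k\ge 3$ there is a simple Hamiltonian plane triangulation $G_k$ such that
\[
\pw(G_k)\le k\qquad\text{and}\qquad \pw(G_k^*)\ge 2k-4 .
\]
Consequently, the duality coefficient of Hamiltonian polyhedra is equal to $2$, and that of all polyhedra is at least $2$.
\end{Thm}

The examples are of a very restricted kind: $G_k$ has a vertex adjacent to all the others, so $G_k^*$ is a cubic Halin graph. Among such triangulations, the bound $2k-4$ is within $3$ of the best possible (Proposition~\ref{Prop:cone}).

In the opposite direction, we obtain the coefficient $2$, with the optimal additive constant, for series-parallel graphs. These are the graphs with no $K_4$ minor. They need not be Hamiltonian, and we allow them to have parallel edges.

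\begin{Thm}\label{thm:upper}
Let $G$ be a loopless $2$-connected plane graph with at least three vertices and no $K_4$ minor. Then
\[
\pw(G^*)\le 2\pw(G)-1 .
\]
\end{Thm}

\subsection*{Background and related work}

Treewidth and branchwidth change by at most an additive term under duality, on the plane and on any fixed surface~\cite{Mazoit,KLPSZ}. For pathwidth some connectivity has to be assumed, since trees have unbounded pathwidth and their duals have one vertex. Bodlaender and Fomin~\cite{BF} conjectured that an additive bound holds for $2$-connected plane graphs, and Fomin~\cite{Fomin} proved that $\pw(G)\le\pw(G^*)+1$ when $G$ is a triangulation.

Coudert, Huc and Sereni~\cite{CHS} disproved the conjecture. For each $p\ge1$ they found a $2$-connected outerplanar graph of pathwidth $2p+1$ whose dual has pathwidth $p+1$, and they proved a matching upper bound for outerplanar graphs. In our notation, their upper bound is the case of Theorem~\ref{thm:upper} in which $G^*$ is outerplanar, and their examples show that equality can hold in Theorem~\ref{thm:upper} for every value $\pw(G)\ge2$. They asked whether the duality coefficient of all $2$-connected plane graphs is $2$.

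Outerplanar examples have many separations of order two, so they say nothing about polyhedra. For polyhedra, Fomin and Thilikos~\cite{FT} placed the coefficient between $3/2$ and $6$, and Amini, Huc and P\'erennes~\cite{AHP} lowered the upper bound to $3$. In 2026, Yokoi~\cite{Yokoi} extended the coefficient $3$ to polyhedral embeddings in all closed surfaces. That article records $3/2$ as the known lower bound, and $2$-connected outerplanar graphs as the only class for which a tight bound had been obtained.

We do not answer the question of Coudert, Huc and Sereni in general. Theorem~\ref{thm:upper} answers it for series-parallel graphs, while Theorem~\ref{thm:lower} shows that their proposed coefficient cannot be improved by assuming $3$-connectivity. Our examples have separating triangles, so we also leave open whether \eqref{eq:AHP} is sharp for $4$-connected plane graphs.

Our lower bound rests on the classical argument that one of three branches must be swept between the other two. This argument is due to Parsons~\cite{Parsons} for trees (see also~\cite{EST}), and a version that gains two vertices at each step underlies the examples of~\cite{CHS}. The new ingredient is an unbalanced recursion, which keeps this gain in the dual of a triangulation and costs only one vertex per step in the triangulation itself.

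\section{Preliminaries}

All graphs are finite, and may have loops and parallel edges unless they are called simple. Two parallel edges form a cycle. A \emph{bond} is a minimal nonempty edge cut. For a set $D$ of edges, $G\setminus D$ and $G/D$ denote deletion and contraction. We call a graph \emph{nonseparable} if it is connected, has at least two edges, and any two of its edges lie on a common cycle. For loopless graphs with at least three vertices, this is the same as being $2$-connected. A \emph{block} is a maximal nonseparable subgraph, so loops and bridges are not counted as blocks.

Two graphs $G$ and $H$ with the same edge set are \emph{abstract duals} if the cycles of $G$ are exactly the bonds of $H$. We use the following standard facts~\cite{Oxley}. The relation is symmetric, and a connected plane graph and its dual are abstract duals. If $G$ and $H$ are abstract duals, then so are $G/D$ and $H\setminus D$. Moreover, the blocks of $G$ and of $H$ have the same edge sets, and corresponding blocks are abstract duals. Finally, the dual of a polyhedron is a polyhedron.

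We also use two basic properties of path decompositions. Intersecting all bags with the vertex set of a subgraph gives a path decomposition of that subgraph. A connected subgraph that meets two bags meets every bag between them.

Here is the form of the three-branch argument that we need.

\begin{Lem}\label{Lem:three}
Let $X_1,X_2,X_3$ be pairwise vertex-disjoint subgraphs of a graph $Q$, each of pathwidth at least $p\ge1$. Suppose that for each $i$, some $2$-connected subgraph of $Q-V(X_i)$ contains the other two. Then $\pw(Q)\ge p+2$.
\end{Lem}

\begin{proof}
Let $W_1,\dots,W_n$ be a path decomposition of $Q$. For each $i$ there is an index $t_i$ such that $W_{t_i}$ contains at least $p+1\ge2$ vertices of $X_i$. After renumbering, $t_1\le t_2\le t_3$. Let $J$ be a $2$-connected subgraph of $Q-V(X_2)$ containing $X_1$ and $X_3$. By Menger's theorem, $J$ contains two vertex-disjoint paths from $W_{t_1}\cap V(X_1)$ to $W_{t_3}\cap V(X_3)$. Both paths meet $W_{t_2}$ and avoid $X_2$, so $|W_{t_2}|\ge p+3$.
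\end{proof}

The next proposition gives an explicit form of \eqref{eq:AHP} for the triangulations that we construct. It follows the method of~\cite{AHP}, in which each vertex is made responsible for a bounded number of faces.

\begin{Prop}\label{Prop:cone}
Let $G$ be a simple plane triangulation with at least four vertices, one of which is adjacent to all the others. Then $\pw(G^*)\le2\pw(G)-1$.
\end{Prop}

\begin{proof}
Let $a$ be that vertex, so that $O=G-a$ is a triangulated polygon. In a path decomposition of $G$ every triangle lies in a bag, so every edge of $O$ lies in a bag containing $a$. Keeping only the bags that contain $a$, and removing $a$ from them, we get $\pw(O)\le\pw(G)-1$.

Orient the boundary of $O$, and assign the face $avv'$ to $v$ whenever $v'$ follows $v$. Fix a boundary edge $e$, and root the tree of triangles of $O$ at the triangle containing $e$. Assign each triangle to its vertex opposite the edge that it shares with its parent (opposite $e$, for the root). Each vertex of $O$ receives at most two faces, and adjacent faces of $G$ are assigned to equal or adjacent vertices. Replacing each vertex by its faces in an optimal path decomposition of $O$ therefore gives a path decomposition of $G^*$. Its bags have size at most $2(\pw(O)+1)\le2\pw(G)$.
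\end{proof}

The remainder of this section prepares for Theorem~\ref{thm:upper}. The first observation is that two prescribed vertices can be moved to opposite ends of a path decomposition for the price of one.

\begin{Lem}\label{Lem:ends}
For any two vertices $p$ and $q$ of a graph $B$, there is a path decomposition of $B$ of width at most $\pw(B)+1$ with $p$ in the first bag and $q$ in the last. If $B$ is a cycle, there is one of width at most $2$.
\end{Lem}

\begin{proof}
In an optimal path decomposition, choose bags $W_i\ni p$ and $W_j\ni q$. Reversing the sequence if necessary, we may assume that $i\le j$. Add $p$ to the bags before $W_i$, and add $q$ to the bags after $W_j$. No bag gains two vertices.

If $B$ is a cycle, list the edges of one arc from $p$ to $q$ and add $p$ to each of them. Then list the edges of the other arc from $p$ to $q$ and add $q$ to each of them. These sets are the required bags.
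\end{proof}

\begin{Prop}\label{Prop:drop}
Let $G$ be a nonseparable graph with $\pw(G)\le k$. Then $G$ has distinct edges $x$ and $y$ with the following properties.
\begin{enumerate}
\item If $D$ is a cycle containing $x$ and $y$, then $\pw(G/D)\le k-1$.
\item If $C$ is a bond containing $x$ and $y$, then $\pw(G\setminus C)\le k-1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take a path decomposition of width at most $k$. Choose for each edge a bag containing its ends, and order the edges accordingly, breaking ties arbitrarily. Let $x$ be the first edge and $y$ the last. Discard the bags before the one chosen for $x$ and after the one chosen for $y$. Since $G$ has no isolated vertex, what remains is still a path decomposition. Every connected subgraph containing an end of $x$ and an end of $y$ now meets all bags.

In case (1), deleting $x$ and $y$ from the cycle leaves two disjoint paths, possibly of length zero, each containing an end of $x$ and an end of $y$. Hence every bag contains at least two vertices of the cycle. Replacing all of these by the contracted vertex gives a path decomposition of $G/D$ of width at most $k-1$.

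In case (2), $G\setminus C$ has two components, each containing an end of $x$ and an end of $y$. Each component meets every bag. Restricting the bags to either component thus gives a path decomposition of width at most $k-1$, and we concatenate the two.
\end{proof}

A \emph{network} is a graph with two distinct terminals, built from single edges by series and parallel compositions. By induction, every edge of a network lies on a path between its terminals. We use the following classical theorem~\cite{Duffin,Eppstein}: if $H$ is nonseparable and has no $K_4$ minor, then for every edge $x$, the graph $H\setminus x$ is a network whose terminals are the ends of $x$.

\begin{Def}\label{Def:ladder}
Let $x$ and $y$ be distinct edges of a graph $H$. A \emph{ladder from $x$ to $y$} is a sequence of networks
\[
H\setminus x=N_0\supset N_1\supset\dots\supset N_m=y,
\]
where $N_i$ has terminals $s_i,t_i$ and $x$ has ends $s_0,t_0$, together with networks $B_1,\dots,B_m$, each of one of the following two kinds.
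\begin{enumerate}
\item A \emph{side}: $N_{i-1}$ is a series composition of $B_i$ and $N_i$, and $B_i$ is an edge or a parallel composition. Thus either $B_i$ has terminals $s_{i-1},s_i$ and $t_i=t_{i-1}$, or the same holds with $s$ and $t$ exchanged. We put $B_i^\circ=B_i$.
\item A \emph{rung}: $N_{i-1}$ is the parallel composition of $B_i$ and $N_i$, and $B_i$ is an edge or a series composition. Thus $(s_i,t_i)=(s_{i-1},t_{i-1})$. We let $B_i^\circ$ be $B_i$ with its terminals identified.
\end{enumerate}
\end{Def}

\begin{Prop}\label{Prop:ladder}
Let $H$ be a nonseparable graph with no $K_4$ minor, and let $x$ and $y$ be distinct edges of $H$. Then there are a ladder from $x$ to $y$, a bond $D$ and a cycle $C$, the last two both containing $x$ and $y$, such that for every $B_i$ with at least two edges:
\begin{enumerate}
\item if $B_i$ is a side, then $B_i^\circ$ is a block of $H\setminus D$;
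\item if $B_i$ is a rung, then $B_i^\circ$ is a block of $H/C$.
\end{enumerate}
\end{Prop}

\begin{proof}
Start from the network $N_0=H\setminus x$, and suppose that $N_{i-1}$ contains $y$ and at least one other edge. If $N_{i-1}$ is a series composition, write it as a series composition of at least two networks, each an edge or a parallel composition. The first or the last of these avoids $y$, and we take it as $B_i$. Otherwise, write $N_{i-1}$ as a parallel composition of at least two networks, each an edge or a series composition, and take as $B_i$ one that avoids $y$. In both cases the remaining networks form $N_i$. Repeating this step produces a ladder.

If $B_i$ has at least two edges, then $B_i^\circ$ is nonseparable. Indeed, $B_i$ is then a composition of two networks, in parallel for a side and in series for a rung. Any edge of the first lies on a cycle of $B_i^\circ$ with any edge of the second, and lying on a common cycle is a transitive relation on distinct edges.

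In each rung choose a bond separating its terminals, and let $D$ consist of these bonds together with $x$ and $y$. By downward induction on $i$, the graph $N_i\setminus D$ has exactly two components, one containing $s_i$ and the other $t_i$, and every edge of $D$ in $N_i$ joins them. Taking $i=0$ shows that $D$ is a bond of $H$.

Let $B_i$ be a side, say with terminals $s_{i-1}$ and $s_i$. It contains no edge of $D$. A cycle of $H\setminus D$ with edges both inside and outside $B_i$ would contain a path from $s_i$ to $s_{i-1}$ using no edge of $B_i$. Such a path begins in $N_i$ and can leave $N_i$ only at $t_i$. This is impossible, because $D$ separates $s_i$ from $t_i$ in $N_i$. This proves (1).

In each side choose a path between its terminals. These paths, together with $x$ and $y$, form a cycle $C$ that passes through all the vertices $s_i$ and $t_i$ and uses no edge of a rung. A rung $B_i$ meets the rest of $H$ only in its terminals. In $H/C$ it therefore becomes a copy of $B_i^\circ$ that meets the rest of the graph in a single vertex. This proves (2).
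\end{proof}

\section{Proof of Theorems \ref*{thm:lower} and \ref*{thm:upper}}

The triangulation $G_k$ will be the cone over a triangulated polygon $O_k$. Each $O_k$ comes with a \emph{root}, which is an ordered pair $(b,r)$ of consecutive boundary vertices. To \emph{attach} a copy of $O_k$ at a pair $(p,q)$ of consecutive boundary vertices of another polygon, we glue the edge $br$ to the edge $pq$, sending $b$ to $p$ and $r$ to $q$.

\begin{Def}\label{Def:O}
Let $O_2$ be the single edge $br$, so that attaching it changes nothing, and let $O_3$ be a triangle with any root. For $k\ge4$, start with the polygon whose boundary is
\[
b,\ d_0,\ u_1,\ v_1,\ d_1,\ u_2,\ v_2,\ d_2,\ u_3,\ v_3,\ d_3,\ u_4,\ v_4,\ d_4,
\]
triangulated by the twelve triangles
\[
F_i=b\,d_{i-1}d_i,\qquad S_i=d_{i-1}d_iu_i,\qquad S_i'=u_iv_id_i\qquad(1\le i\le4).
\]
The polygon $O_k$ is obtained by attaching
\begin{itemize}
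\item a copy $P_i$ of $O_{k-2}$ at $(u_i,v_i)$, for $i=1,2,3$,
\item a copy $P_4$ of $O_{k-1}$ at $(u_4,v_4)$, and
\item a copy $P_5$ of $O_{k-1}$ at $(b,d_4)$.
\end{itemize}
Its root is $(b,d_0)$.
\end{Def}

We will keep $b$ in every bag. This costs one extra vertex while each of $P_1,\dots,P_4$ is swept. It costs nothing during $P_5$, where $b$ already plays the same role.

\begin{Prop}\label{Prop:primal}
For every $k\ge2$, the graph $O_k$ with root $(b,r)$ has a path decomposition in which every bag has at most $k$ vertices, every bag contains $b$, and the last bag contains $r$.
\end{Prop}

\begin{proof}
For $k=2,3$ a single bag suffices. Let $k\ge4$, and let $\mathcal W_i$ be the path decomposition of $P_i$ given by induction. Concatenate the following sequences of bags.
\begin{enumerate}
\item The sequence $\mathcal W_4$, with $b$ added to every bag.
\item The two bags $\{b,u_4,v_4,d_4\}$ and $\{b,u_4,d_3,d_4\}$.
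\item The sequence $\mathcal W_5$ in reverse order, with $d_3$ added to every bag.
\item For $i=3,2,1$ in turn, the sequence $\mathcal W_i$ with $b$ and $d_i$ added to every bag, followed by the bag $\{b,u_i,d_{i-1},d_i\}$.
\end{enumerate}
The bags in (1) and (3) have size at most $(k-1)+1$. Those in (2) have size $4$, and those in (4) have size at most $(k-2)+2$ or equal to $4$. All of these are at most $k$. Every bag contains $b$, and the last one contains $d_0$.

The edges of each $P_i$ are covered. The triangles $S_4'$, $S_4$ and $F_4$ lie in the bags of (2). For $i\le3$, the last bag of $\mathcal W_i$ contains $u_i$ and $v_i$, so after enlargement it contains $S_i'$. The bag that follows it contains $S_i$ and $F_i$. Thus all edges are covered.

It remains to check that each vertex occupies an interval. This is clear for $b$, and for the vertices of each $P_i$ outside its root. For $i\le4$, the vertices $u_i$ and $v_i$ occupy final segments of $\mathcal W_i$, possibly extended by the bags that immediately follow. The vertex $d_4$ occupies (2) and an initial segment of (3). The vertex $d_3$ occupies the second bag of (2), all of (3), and round $i=3$ of (4). For $j=1,2$, the vertex $d_j$ occupies the last bag of round $j+1$ and all of round $j$. Finally, $d_0$ occurs only in the last bag.
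\end{proof}

For $k\ge3$, let $G_k$ be obtained from $O_k$ by placing a new vertex $a$ in the outer face and joining it to every vertex of $O_k$. This is a simple triangulation with at least four vertices, so it is a polyhedron, and so is $G_k^*$. Let $Q_k$ be obtained from $G_k^*$ by deleting the vertex corresponding to the face $abr$. Then $Q_k$ is $2$-connected, and the three vertices of $Q_k$ whose faces contain the edges $ab$, $ar$ and $br$ are distinct.

\begin{Lem}\label{Lem:dual}
For every $k\ge3$, we have $\pw(Q_k)\ge2k-4$.
\end{Lem}

\begin{proof}
We use induction on $k$. The graph $Q_3$ is a triangle, which has pathwidth $2$. Let $k\ge4$. We identify the vertices of $Q_k$ with faces of $G_k$.

For $1\le i\le5$, we define a subgraph $K_i$ of $Q_k$. If $P_i$ is a copy of $O_j$ with $j\ge3$, then $K_i$ is induced by the triangles of $P_i$ and by the faces joining $a$ to the boundary edges of $P_i$ other than its root. It is a copy of $Q_j$. If $P_i$ is a single edge, which happens only for $k=4$ and $i\le3$, then $K_i$ is the single face $au_iv_i$. The subgraphs $K_1,\dots,K_5$ are pairwise disjoint. The other vertices of $Q_k$ are $F_i$, $S_i$, $S_i'$ and
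\[
A_i=a\,d_{i-1}u_i,\qquad A_i'=a\,v_id_i\qquad(1\le i\le4).
\]

We single out eight $2$-connected subgraphs of $Q_k$. For $1\le i\le3$, let $Z_i$ be the cycle of faces around $d_i$, namely
\[
F_i,\ S_i,\ S_i',\ A_i',\ A_{i+1},\ S_{i+1},\ F_{i+1}.
\]
For $1\le i\le4$, let $R_i$ be induced by $K_i$ and the path $A_i,S_i,S_i',A_i'$. The ends of this path are adjacent to $K_i$ across the edges $au_i$ and $av_i$. Let $R_5$ be induced by $K_5$ and the path $F_4,S_4,S_4',A_4'$, whose ends are adjacent to $K_5$ across the edges $bd_4$ and $ad_4$. If $K_i$ is a single vertex, then $R_i$ has a spanning cycle. Otherwise $K_i$ is $2$-connected, and the ends of the path are joined to distinct vertices of it. In both cases $R_i$ is $2$-connected.

A union of two $2$-connected graphs with at least two common vertices is $2$-connected. The following pairs have at least two common vertices:
\[
\begin{array}{lll}
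Z_i\text{ and }R_i & \text{share } S_i,\ S_i' & (1\le i\le3),\\
Z_i\text{ and }R_{i+1} & \text{share } A_{i+1},\ S_{i+1} & (1\le i\le3),\\
Z_i\text{ and }Z_{i+1} & \text{share } F_{i+1},\ S_{i+1} & (1\le i\le2),\\
Z_3\text{ and }R_5 & \text{share } F_4,\ S_4,\\
R_4\text{ and }R_5 & \text{share } S_4,\ S_4'.
\end{array}
\]

We now apply Lemma~\ref{Lem:three} twice. Put
\[
X=Z_1\cup Z_2\cup R_1\cup R_2\cup R_3 .
\]
We claim that $\pw(X)\ge2k-6$. For $k=4$ this holds because $X$ contains the cycle $Z_1$. For $k\ge5$, each of $K_1,K_2,K_3$ is a copy of $Q_{k-2}$, so by induction it has pathwidth at least $2k-8\ge2$. Whenever $\{h,i,j\}=\{1,2,3\}$, the graph $Z_1\cup Z_2\cup R_i\cup R_j$ is a $2$-connected subgraph of $X$ that contains $K_i$ and $K_j$ and avoids $K_h$. The claim follows from Lemma~\ref{Lem:three}.

The graphs $K_4$ and $K_5$ are copies of $Q_{k-1}$. Hence $X$, $K_4$ and $K_5$ are pairwise disjoint subgraphs of $Q_k$, each of pathwidth at least $2k-6\ge2$. Moreover,
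\begin{itemize}
\item $R_4\cup R_5$ contains $K_4$ and $K_5$, and avoids $X$;
\item $X\cup Z_3\cup R_5$ contains $X$ and $K_5$, and avoids $K_4$;
\item $X\cup Z_3\cup R_4$ contains $X$ and $K_4$, and avoids $K_5$.
\end{itemize}
These three graphs are $2$-connected by the list above, so Lemma~\ref{Lem:three} gives $\pw(Q_k)\ge2k-4$.
\end{proof}

The two estimates together give the first theorem.

\begin{proof}[Proof of Theorem~\ref*{thm:lower}]
Inserting $a$ between two consecutive vertices of the boundary of $O_k$ gives a Hamiltonian cycle of $G_k$. Adding $a$ to every bag of the path decomposition in Proposition~\ref{Prop:primal} gives bags of size at most $k+1$, so $\pw(G_k)\le k$. Since $Q_k$ is a subgraph of $G_k^*$, Lemma~\ref{Lem:dual} gives $\pw(G_k^*)\ge2k-4$.

If $\alpha\ge0$ and $\pw(G_k^*)\le\alpha\pw(G_k)+c$ for all $k$, then $2k-4\le\alpha k+c$ for all $k$, and so $\alpha\ge2$. Thus every class containing the graphs $G_k$ has duality coefficient at least $2$. For Hamiltonian polyhedra, the reverse inequality is \eqref{eq:AHP}.
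\end{proof}

The lower bound carries over to every closed surface. Fix a simplicial triangulation $T$ of the surface, and replace one of its faces by the disc obtained from $G_k$ by removing the face $abr$. The resulting triangulation has pathwidth at most $k+|V(T)|$, and its dual contains $Q_k$. The coefficient $3$ in Yokoi's bound~\cite{Yokoi} therefore cannot be lowered below $2$ on any surface.

We turn to series-parallel graphs.

\begin{proof}[Proof of Theorem~\ref*{thm:upper}]
We prove the following statement by induction on $k\ge2$.

\smallskip
\emph{If $G$ and $H$ are nonseparable abstract duals, $H$ has no $K_4$ minor, and $\pw(G)\le k$, then $\pw(H)\le2k-1$.}
\smallskip

\noindent
This implies the theorem, with $H=G^*$ and $k=\pw(G)$. Indeed, the graph $G$ of the theorem contains a cycle of length at least three, so $\pw(G)\ge2$. Its dual is nonseparable, and has no $K_4$ minor because $K_4$ is self-dual.

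Choose edges $x$ and $y$ by applying Proposition~\ref{Prop:drop} to $G$. Apply Proposition~\ref{Prop:ladder} to $H$ with these two edges, obtaining a ladder, a bond $D$ and a cycle $C$. In $G$, the set $D$ is a cycle and the set $C$ is a bond, so both $G/D$ and $G\setminus C$ have pathwidth at most $k-1$. These two graphs are abstract duals of $H\setminus D$ and $H/C$, respectively.

Suppose that $B_i$ has at least two edges. Then $B_i^\circ$ is a block of $H\setminus D$ or of $H/C$. It has no $K_4$ minor, and the corresponding block of $G/D$ or $G\setminus C$ is an abstract dual of it with pathwidth at most $k-1$. If $k\ge3$, the induction hypothesis gives $\pw(B_i^\circ)\le2k-3$. If $k=2$, the dual block has no cycle of length three or more, so all of its edges are parallel, and $B_i^\circ$ is a cycle. In either case we have the following.
\begin{itemize}
\item[(a)] A side $B_i$ has a path decomposition of width at most $2k-2$ with a prescribed terminal in the first bag and the other terminal in the last. This follows from Lemma~\ref{Lem:ends}.
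\item[(b)] For a rung $B_i$, the graph $B_i-\{s_i,t_i\}$ has pathwidth at most $2k-3$. Indeed, it is obtained from $B_i^\circ$ by deleting a vertex, and for $k=2$ it is therefore a path.
\end{itemize}
Both statements also hold when $B_i$ is a single edge, using one empty bag in (b).

We associate a sequence of bags $\mathcal V_i$ with each $B_i$. If $B_i$ is a side with terminals $s_{i-1}$ and $s_i$, take the path decomposition in (a) that starts with $s_{i-1}$ and ends with $s_i$, and add $t_i$ to every bag. Treat a side with terminals $t_{i-1}$ and $t_i$ symmetrically. If $B_i$ is a rung, take a path decomposition as in (b), and add $s_i$ and $t_i$ to every bag. In all cases, $\mathcal V_i$ has width at most $2k-1$ and covers the edges of $B_i$. Its first bag contains $s_{i-1}$ and $t_{i-1}$, and its last bag contains $s_i$ and $t_i$. The only vertices of $N_i$ that occur in it are $s_i$ and $t_i$.

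By downward induction on $i$, the concatenation of $\mathcal V_{i+1},\dots,\mathcal V_m$ and the single bag $\{s_m,t_m\}$ is therefore a path decomposition of $N_i$ whose first bag contains $s_i$ and $t_i$. For $i=0$ the first bag contains the ends of $x$, so we obtain a path decomposition of $H$ of width at most $2k-1$.
\end{proof}

\end{document}
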